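# HERMITIAN CHARACTERISTICS AND TRIALITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tevelev's theorem on Hermitian multiple characteristics. A parity argument reduces the groups of type $E$ to six types of Levi subalgebras of $E_8$. These are handled in the triality model with one proposition of linear algebra.

## §0. Introduction

Let $P$ and $P^-$ be opposite proper parabolic subgroups of a simple complex algebraic group $G$. Put $L=P\cap P^-$, and let $Z$ be the identity component of the centre of $L$. Decompose $\mathfrak g=\bigoplus\mathfrak g_\chi$ under $Z$, so that $\mathfrak g_0=\mathfrak l$. A *weight* is a character $\chi\ne0$ with $\mathfrak g_\chi\neq0$. Order the character group $\widehat Z$ so that the nilradical of $\mathfrak p$ is $\mathfrak n=\bigoplus_{\chi>0}\mathfrak g_\chi$. An element $e$ of $\mathfrak n$ or of $\mathfrak g/\mathfrak p^-$ then has components $e_\chi\in\mathfrak g_\chi$, $\chi>0$.

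Every $x\in\mathfrak g_\chi$, $\chi\ne 0$, lies in a *homogeneous* $\mathfrak{sl}_2$-triple $\langle x,h,f\rangle$, that is, one with $h\in\mathfrak l$ and $f\in\mathfrak g_{-\chi}$. The zero triple is allowed. Fix a maximal compact subgroup $K\subset L$, with Lie algebra $\mathfrak k$. Call $x$ *good* if the characteristic $h$ can be chosen in $i\mathfrak k$. One says that $e$ has a *Hermitian multiple characteristic* if all its components are good.

**Theorem 1** (Tevelev [Te2]). *Suppose that $(G,P)$ is not one of the 22 pairs listed in §4, which are the types 38–59 of* [Te2]. *Then every $P$-orbit in $\mathfrak n$ and every $P^-$-orbit in $\mathfrak g/\mathfrak p^-$ contains an element with a Hermitian multiple characteristic.*

The proof in [Te2] inspects the coloured Dynkin diagrams of the exceptional groups. This leaves 37 parabolic subgroups, which are treated in sixteen cases by means of seven propositions and large diagrams of weights. Here a computation modulo 2 replaces the inspection. We then fix the Levi subalgebra rather than the parabolic, and work in a single model of $E_8$. Four short cases remain, each involving at most nine weights in a plane. Three of them treat $\mathfrak n$ and $\mathfrak g/\mathfrak p^-$ at once. We claim nothing about the excluded pairs.

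No result of [Te1] or [Te2] is assumed, but several ideas come from there. Lemma 1 is a variant of the criterion in [Te1, §2], and the rest of §1 shortens the proof of [Te2, Theorem 4]. The strategy of making components ample by unipotent transformations is Tevelev's. The arguments for parts (A) and (B) of our Proposition 1 occur for spinors in his Proposition 7, and the test element in our Case 3 is the one from his Proposition 6(D). The moves in the Parity Lemma are those of Reeder's puzzle; see [BE].

Standard facts on Lie groups are taken from [OV]. Three further structural results are quoted at the beginning of §3.

## §1. Ample Elements and Classical Groups

**Definitions.** An element of $\mathfrak g_\chi$ is *ample* if its whole $L$-orbit is good. A weight $\chi$ is *reduced* if $\mathfrak g_{2\chi}=0$.

**Lemma 1.** *Let $\langle x,h,f\rangle$ be a homogeneous triple with $x\in\mathfrak g_\chi$. Let $\mathfrak g_\chi^{>2}$ be the sum of the eigenspaces of $\operatorname{ad}h$ in $\mathfrak g_\chi$ with eigenvalues greater than $2$. Then $x+\mathfrak g_\chi^{>2}$ contains a good element of $Lx$. In particular, $x$ is ample if $\mathfrak g_\chi^{>2}=0$, and this holds whenever $\chi$ is reduced.*

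*Proof.* Since $h$ comes from a cocharacter of $L$, we have $gh\in i\mathfrak k$ for some $g\in L$. Let $Q=Q_u\,Z_L(h)$ be the parabolic subgroup of $L$ defined by the non-negative eigenvalues of $\operatorname{ad}h$, with unipotent radical $Q_u$. As $L=KQ$, we may take $g\in Q_u$. Then $gx$ is good and lies in $x+\mathfrak g_\chi^{>2}$.

The condition $\mathfrak g_\chi^{>2}=0$ is preserved when the triple is conjugated by $L$, so it implies ampleness. Finally, $(\operatorname{ad}f)^3$ embeds $\mathfrak g_\chi^{>2}$ in $\mathfrak g_{-2\chi}$. ∎

Thus only the non-reduced weights matter, and **Theorem 1 holds for the orbit of any $e$ with at most one non-ample component.**

Let $E=U\oplus W\oplus U^*$ be an orthogonal or symplectic space, where $U$ and $U^*$ are dual isotropic subspaces orthogonal to $W$. The algebra $\mathfrak s=\mathfrak{so}(E)$ or $\mathfrak{sp}(E)$ is graded, with $\mathfrak{gl}(U)\subset\mathfrak s_0$ and
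$$\mathfrak s_1=U\otimes W=\operatorname{Hom}(U^*,W).$$
Call a weight $\chi$ *standard* if $\mathfrak g$ contains such an $\mathfrak s$ with $\mathfrak s_j\subset\mathfrak g_{j\chi}$ for all $j$ and $\mathfrak s_1=\mathfrak g_\chi$. We always write the isotropic factor $U$ first.

**Lemma 2.** *Let $\chi$ be standard and $x\in\mathfrak g_\chi=U\otimes W$. Then the $\mathrm{SL}(U)$-orbit of $x$ contains a good element. If $\operatorname{Im}x\subset W$ is isotropic or non-degenerate, then $x$ is ample.*

*Proof.* Write $\operatorname{Im}x=W_0\oplus W_1$, where $W_0$ is the radical. Choose an isotropic subspace $W_0'\subset W_1^\perp$ dual to $W_0$. There is a decomposition $U=U_0\oplus U_1\oplus U_2$ such that $x$ is the sum of isomorphisms $U_0^*\to W_0$ and $U_1^*\to W_1$. As an operator on $E$, the element $x$ has the non-trivial Jordan chains
$$U_1^*\to W_1\to U_1,\qquad U_0^*\to W_0,\qquad W_0'\to U_0 .$$
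Let $h$ act on them by $(-2,0,2)$, $(-1,1)$, $(-1,1)$, and by $0$ on their orthogonal complement. Then $h\in\mathfrak s_0$, and $x,h$ extend to a triple in $\mathfrak{gl}(E)$. Projecting its third member to $\mathfrak s_{-1}$ gives a homogeneous triple.

For this triple $\mathfrak g_\chi^{>2}=U_1\otimes W_0$, which vanishes if $W_0=0$ or $W_1=0$. In general, $x+U_1\otimes W_0$ is the orbit of $x$ under the subgroup $1+\operatorname{Hom}(U_0,U_1)$ of $\mathrm{SL}(U)$. Now apply Lemma 1. ∎

*Proof of Theorem 1 for classical groups.* In type $A$ all weights are reduced. In the other types the natural module is $W\oplus\bigoplus_j(U_j\oplus U_j^*)$. Here the centre of $\mathfrak l$ acts by $0$ on $W$ and by linearly independent characters $\lambda_j>0$ on the $U_j$. Only the $\lambda_j$ can be positive non-reduced weights, and they are standard, with $\mathfrak g_{\lambda_j}=U_j\otimes W$. The group $\mathrm{SL}(U_j)$ acts trivially on $\mathfrak g_{\lambda_k}$ for $k\ne j$. So Lemma 2 applies to these components independently. ∎

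## §2. Exceptional Groups

### 2.1. Maximal parabolic subgroups, $G_2$ and $F_4$

Let $P$ be maximal, and let $m$ be the coefficient of the corresponding simple root in the highest root. The positive weights are $1,\dots,m$. If $m\le3$, only the weight $1$ can be non-reduced, and we are done. All pairs of type $E$ with $m\ge4$ are excluded in §4.

This leaves $F_4$ with $m=4$. The non-reduced positive weights are $1$ and $2$, so it suffices to show that all elements of $\mathfrak g_1=\mathbb C^3\otimes\mathbb C^2$ are good. Choose a Cartan subalgebra whose coroots lie in $i\mathfrak k$. By the singular value decomposition, any element of $\mathfrak g_1$ is $K$-conjugate to a diagonal matrix $sx_\beta+tx_\gamma$, where $x_\beta,x_\gamma$ are root vectors and $\beta-\gamma$ is not a root. If non-zero, this element is a principal nilpotent in the subalgebra whose simple roots are those of $\beta,\gamma$ that occur in it. Its principal triple is homogeneous, and the characteristic is an integral combination of coroots. So the element is good.

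For a Borel subgroup all weights are reduced. This finishes $G_2$.

Now let $G=F_4$, let $P$ be non-maximal, and suppose that $\mathfrak g_\chi$ contains a non-ample element. Then $\bigoplus_{t\in\mathbb Q}\mathfrak g_{t\chi}$ is a proper Levi subalgebra, in which $\mathfrak l$ is a maximal Levi subalgebra. Its simple ideal $\mathfrak s$ containing $\mathfrak g_\chi$ is classical of rank at most 3, so $\chi$ is standard by §1. Lemma 2 forces $\dim U\ge2$ and $\dim W\ge3$. Hence $\mathfrak s=\mathfrak{so}_7$, $\dim U=2$ and $\dim W=3$.

In the usual coordinates for $F_4$ we may therefore take the roots of $\mathfrak l$ to be $\pm(\varepsilon_1-\varepsilon_2)$ and $\pm\varepsilon_3$. The line $\mathfrak s_2\subset\mathfrak g_{2\chi}$ belongs to a long root orthogonal to these, and the only such roots are $\pm(\varepsilon_1+\varepsilon_2)$. So $\chi$ is unique up to sign. This finishes $F_4$.

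### 2.2. Reduction to six Levi types

Let $G$ be of type $E$, and let $J$ be the set of simple roots of $L$. A set of vertices of the Dynkin diagram is *independent* if no two of them are adjacent.

**Parity Lemma.** *If $J$ has no four independent vertices, then there is at most one positive non-reduced weight.*

*Proof.* Let $\Lambda$ be the root lattice, with roots of square length 2. Two roots congruent modulo $2\Lambda$ agree up to sign. Otherwise half of their sum or difference would be a non-zero vector of $\Lambda$ of square length at most 1.

Let $\chi$ be a non-reduced weight, and let $\beta$ be a root restricting to $2\chi$. The set $T$ of simple roots with odd coefficient in $\beta$ lies in $J$. If $\alpha\in T$ has exactly one neighbour in $T$, then replacing $\beta$ by $s_\alpha\beta$ removes $\alpha$ from $T$ and keeps $\chi$. So we may assume that $T$ is independent. Then $2=(\beta,\beta)\equiv2|T|\pmod 4$, so $|T|$ is odd. Also $|T|\ne1$, because $\beta$ is not a root of $L$. Hence $|T|=3$. The set $T$ determines $\pm\beta$, and so $\pm\chi$.

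It remains to see that all independent triples in $J$ are conjugate under the Weyl group of $L$. Such a triple meets each component of $J$ in an independent set of maximum size. The components have types $A_n$, $D_4$, $D_5$ or $E_6$. In these diagrams, any two independent sets of maximum size are connected by steps that move one vertex $\alpha$ to a neighbour $\alpha'$ and preserve independence. Such a step is realized by $s_\alpha s_{\alpha'}$. ∎

This settles $E_6$. Let $G=E_8$. We may assume that $|J|\le 6$ and that $J$ contains four independent vertices. A fifth vertex is adjacent to one, two or three of these. The sets with $|J|=6$ are listed in §4. Apart from the excluded pairs, we are left with the types
$$4A_1,\quad D_4+A_1,\quad A_2+3A_1,\quad D_4+A_2,\quad 2A_3,\quad A_3+2A_1. \tag{1}$$

A non-maximal parabolic subgroup of $E_7$ has $|J|\le5$, so the parabolic subgroup $\widetilde P\subset E_8$ with the same $J$ is not excluded. The theorem for $\widetilde P$ implies it for $P$. Indeed, let $M\subset E_8$ be the Levi subgroup of type $E_7$, and extend $\mathfrak k$ by the compact form of the centre of $\mathfrak m$. We have $\widetilde P=R\,(\widetilde P\cap M)$, where $R$ is the unipotent radical of the standard parabolic subgroup with Levi factor $M$. Neither $R$ nor the centre of $M$ changes the components lying in $\mathfrak e_7$. Homogeneous triples through these components lie in $\mathfrak e_7$. The same holds for $\widetilde P^-$.

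It therefore suffices to treat the types (1) in $E_8$.

### 2.3. Large subspaces

Call a subspace $S\subset\mathfrak g_\psi$ *large* if each of its cosets contains an ample element. A *Lagrangian* in an orthogonal space is an isotropic subspace of half the dimension.

**Proposition 1.** *Let $\psi$ be standard, with $\mathfrak g_\psi=U\otimes W$ and $W$ orthogonal. Each of the following conditions implies that $S$ is large.*

(A) *$S\supset U\otimes I$ for a Lagrangian $I$.*

(B) *$\dim U\le3$ or $\dim W=4$, and $\{s(\xi):s\in S\}=W$ for some $\xi\in U^*$.*

(C) *$S$ contains an injective map $s:U^*\to W$ with non-degenerate image.*

(D) *$\dim U=2$ and, for some basis identifying $U\otimes W$ with $W\oplus W$, the space $S$ contains $I_1\oplus0$ and has second projection $I_2$, where $I_1,I_2$ are Lagrangians.*

*Proof.* By Lemma 2, it suffices to find in each coset $y+S$ a map with isotropic or non-degenerate image.

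(A) Move the image into a Lagrangian complementary to $I$.

(B) Arrange that $y(\xi)=0$, and suppose that $\operatorname{Im}y$ is neither isotropic nor non-degenerate. Since $\dim\operatorname{Im}y\le2$ or $\dim W=4$, its radical is a line $\mathbb Cw$. Choose $s\in S$ with $(s(\xi),w)\ne0$. Then $\operatorname{Im}y+\mathbb Cs(\xi)$ is non-degenerate of dimension at least 3.

For small $t\neq0$, the image of $y+ts$ contains $s(\xi)$ and vectors close to a basis of $\operatorname{Im}y$. So it contains a non-degenerate subspace of dimension at least 3. By the hypothesis on dimensions, it equals this subspace or $W$.

(C) The Gram determinant of $y+ts$ is a non-zero polynomial in $t$.

(D) Write $y=(y_1,y_2)$. If $y_2\in I_2$, arrange that $y_2=0$; the image then has dimension at most 1. Otherwise $y_2\notin I_2^\perp$, and we can make $y_2$ non-isotropic. Consider the Gram determinant of $(y_1+v,y_2)$ as a function of $v\in I_1$. Its quadratic part is $-(v,y_2)^2$, which is non-zero because $y_2\notin I_1=I_1^\perp$. ∎

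### 2.4. Elimination

Let $\prec$ mean $<$ if $e\in\mathfrak n$, and $>$ if $e\in\mathfrak g/\mathfrak p^-$. The words "first" and "precedes" refer to $\prec$. Put $e_\sigma=0$ whenever $\sigma$ is not a positive weight. If $\mu\succ0$ and $p\in\mathfrak g_\mu$, then $\exp p$ lies in $P$, respectively $P^-$, and acts by
$$e_\sigma\longmapsto e_\sigma+[p,e_{\sigma-\mu}]+\tfrac12[p,[p,e_{\sigma-2\mu}]]+\cdots\qquad(\sigma>0). \tag{2}$$
Say that $x\in\mathfrak g_\rho$ *controls* $\psi$ if $S=[\mathfrak g_{\psi-\rho},x]$ is large in $\mathfrak g_\psi$.

**Proposition 2.** *Let $\Pi$ be an affine subspace of $\widehat Z\otimes\mathbb Q$, and let $\rho$ be the first weight in $\Pi$ with $e_\rho\ne0$. Suppose that $e_\rho$ controls positive weights $\psi_1,\dots,\psi_n\in\Pi$, where $\rho\prec\psi_1\prec\dots\prec\psi_n$. Then suitable elements $\exp p_j$, $p_j\in\mathfrak g_{\psi_j-\rho}$, applied in turn, make all the $e_{\psi_j}$ ample.*

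*Proof.* By (2), $\exp p_j$ fixes $e_\sigma$ for all $\sigma\in\Pi$ preceding $\psi_j$, and it adds $[p_j,e_\rho]$ to $e_{\psi_j}$. ∎

## §3. $E_8$: Four Cases

We use three known facts.

* Levi subalgebras of $E_8$ of the same type are conjugate ([BC]; see also the tables in [Os, §10]).
* Each $\mathfrak g_\chi$, $\chi$ a weight, is an irreducible $[\mathfrak l,\mathfrak l]$-module. If $\mu$, $\rho$ and $\mu+\rho$ are weights, then $[\mathfrak g_\mu,\mathfrak g_\rho]=\mathfrak g_{\mu+\rho}$ ([Ko, Theorems 1.9 and 2.3]).
* The triality model ([BS], [LM, Theorem 2.1]) gives
$$\mathfrak e_8=\mathfrak{so}_8\oplus\mathfrak{so}_8\oplus\bigoplus_{i=1}^3X_i\otimes Y_i .$$
Here the $X_i$ and the $Y_i$ are the three 8-dimensional irreducible modules of the first and the second $\mathfrak{so}_8$. For each $i$, the subalgebra $\mathfrak{so}_8\oplus\mathfrak{so}_8\oplus (X_i\otimes Y_i)$ is $\mathfrak{so}(X_i\oplus Y_i)$.

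Each bracket $\mathfrak g_\mu\times\mathfrak g_\rho\to\mathfrak g_{\mu+\rho}$ used below is the only equivariant bilinear map up to a scalar. By the second fact the scalar is non-zero, and we suppress it.

The next table decomposes $\mathfrak{so}_8$ and its three modules under a Levi subalgebra. Subscripts outside brackets are weights of its centre, and $\{i,j,k\}=\{1,2,3\}$. The symbol $[N]_{\pm\chi}$ means $N$ in weight $\chi$ plus $N^*$ in weight $-\chi$. Different signs are independent.

| Semisimple part | Non-zero weights in $\mathfrak{so}_8$ | The three modules |
|---|---|---|
| $A_1=\mathfrak{sl}(U)$ | $[\mathbb C]_{\pm2a_i}$, $[U]_{\pm a_1\pm a_2\pm a_3}$ | $[U]_{\pm a_i}+[\mathbb C]_{\pm a_j\pm a_k}$ |
| $A_2=\mathfrak{sl}(U)$ | $[U^*]_{\pm2a_i}$, where $a_1+a_2+a_3=0$ | $[U]_{\pm a_i}+[\mathbb C]_{\pm(a_j-a_k)}$ |
| $A_3=\mathfrak{sl}(U)$ | $[\Lambda^2U]_{\pm2a}$ | $[U]_{\pm a}$; $\ [\Lambda^2U]_0+[\mathbb C]_{\pm2a}$; $\ [U^*]_{\pm a}$ |
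| $2A_1=\mathfrak{sl}(V)+\mathfrak{sl}(V')$ | $[\mathbb C]_{\pm2b}$, $[\mathbb C]_{\pm2c}$, $[V\otimes V']_{\pm b\pm c}$ | $[V\otimes V']_0+[\mathbb C]_{\pm b\pm c}$; $\ [V]_{\pm b}+[V']_{\pm c}$; $\ [V']_{\pm b}+[V]_{\pm c}$ |
| $3A_1=\sum\mathfrak{sl}(V_i)$ | $[\mathbb C]_{\pm2d}$, $[V_1\otimes V_2\otimes V_3]_{\pm d}$ | $[V_j\otimes V_k]_0+[V_i]_{\pm d}$ |

To obtain the rows $A_1$, $2A_1$ and $3A_1$, write $\mathfrak{so}_8=\bigoplus_{i=0}^3\mathfrak{sl}(V_i)\oplus\bigotimes_{i=0}^3V_i$, with modules $V_0\otimes V_i+V_j\otimes V_k$, and split some of the planes $V_i$ into two lines. The row $A_2$ is the row $A_1$ with $a_1+a_2+a_3=0$. The row $A_3$ is the usual restriction to $\mathfrak{gl}_4$.

Take $\mathfrak l'$ of type $A_1$, $A_2$ or $A_3$ in the first $\mathfrak{so}_8$, and any Levi subalgebra $\mathfrak l''$ in the second. No $X_i$ has a zero weight, so $\mathfrak l=\mathfrak l'\oplus\mathfrak l''$ is the centralizer of its centre in $\mathfrak e_8$. It is therefore a Levi subalgebra, and all six types (1) arise in this way. The ordering of the weights is arbitrary. A weight space that is the product of a non-zero weight space of $X_i$ and the zero weight space of $Y_i$, or conversely, is standard, as one sees inside $\mathfrak{so}(X_i\oplus Y_i)$.

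### Preparation for Cases 1 and 2

Let $\mathfrak l'$ be of type $A_1$ or $A_2$, and $\mathfrak l''$ of type $D_4$ or $3A_1$. Let $W_i$ be the zero weight space of $Y_i$. It has dimension 8 or 4. The products $W_j\times W_k\to W_i$ are those of the complex octonions or of $2\times2$ matrices. So multiplication by a non-isotropic vector is bijective, and multiplication by a non-zero isotropic vector has Lagrangian image.

The non-reduced weights are the $\pm a_i$ and, for $3A_1$, also $\pm d$. The weights $\pm a_i$ are standard, with $\mathfrak g_{a_i}=U\otimes W_i$ and $\mathfrak g_{-a_i}=U^*\otimes W_i$.

**It suffices to make the components ample at two of the three positive weights among the $\pm a_i$.** Indeed, Lemma 1 then makes the component at $\pm d$ good, if there is one. After that, Lemma 2 makes the third component good by an element of $\mathrm{SL}(U)$, which acts trivially on $\mathfrak g_{\pm d}$. So we consider only weights not involving $d$.

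**Proposition 3.** *Let $\psi=\pm a_i$, let $\rho$ and $\psi-\rho$ be weights, and let $0\ne x\in\mathfrak g_\rho$. Then $x$ controls $\psi$ in each of the following situations:*

(A) *$\mathfrak g_\rho$ is $U$ or $U^*$;*

(B) *$\mathfrak g_\rho=W_j$ with $j\ne i$;*

(C) *$\rho=\pm a_j$ with $j\ne i$, and $x$ is not ample.*

*Proof.* We may interchange $U$ and $U^*$ as needed.

(A) The space $S$ is $\mathfrak l''$-stable. It is non-zero, since $\mathfrak g_\rho$ is irreducible and the bracket is non-zero. So it contains $u\otimes W_i$ for some $u\ne0$, and Proposition 1(B) applies.

(B) Here $S=U\otimes xW_k$, and Proposition 1(A) applies.

(C) Let $x\in U\otimes W_j$. By Lemma 2, some $x(\xi)$ is non-isotropic, so $W_k\,x(\xi)=W_i$. If $\mathfrak g_{\psi-\rho}=W_k$, then $[w,x](\xi)=w\,x(\xi)$. Otherwise $\dim U=3$, $\mathfrak g_{\psi-\rho}=U\otimes W_k$ and $\mathfrak g_\psi=\Lambda^2U\otimes W_i$. Choose $u\in U$ and $\eta\in U^*$ with $\xi(u)=0$ and $\eta(u)=1$. Then $[u\otimes w,x](\eta\wedge\xi)=w\,x(\xi)$. In both cases Proposition 1(B) applies. ∎

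### Case 1: $4A_1$ and $D_4+A_1$

Here $\mathfrak l'$ is of type $A_1$. By the symmetry of the table, we may assume that all $a_i>0$ and $a_1\prec a_2\prec a_3$. The weights in the affine plane through the $a_i$ are the $a_i$ and the $a_i+a_j-a_k$. Among them, only $\sigma=a_1+a_2-a_3$ precedes $a_1$.

If $e_\sigma\ne0$, it controls $a_1$ and $a_2$. If $e_\sigma=0$ and $e_{a_1}$ is not ample, then $e_{a_1}$ controls $a_2$ and $a_3$. In both situations apply Proposition 2 to the plane.

It remains to consider $e_\sigma=0$ with $e_{a_1}$ ample and $e_{a_2}$ not ample. Proposition 2, applied to the line through $a_2$ and $a_3$, makes $e_{a_3}$ ample. By (2) this fixes $e_{a_1}$, because $a_1-(a_3-a_2)=\sigma$.

### Case 2: $A_2+3A_1$ and $D_4+A_2$

Here $\mathfrak l'$ is of type $A_2$. The weights are the short roots $\pm a_i$ and the long roots $a_j-a_k$ of a system $G_2$, together with the doubles of the short roots. Write $mn$ for $m\alpha+n\beta$, where $\alpha$ is the short simple root and $\beta$ the long one. The positive weights are
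$$\text{short: }10,\ 11,\ 21;\qquad\text{long: }01,\ 31,\ 32;\qquad\text{doubled: }20,\ 22,\ 42 .$$
By Proposition 3, a non-ample component at one of $10,11,21$ controls the other two. A non-zero component at another weight controls short weights as follows:
$$01\to11,\qquad 31\to 21,\,10,\qquad 32,\ 22,\ 42\to21,\,11 .$$

*Let $e\in\mathfrak n$.* None of the following transformations changes $e_{10}$. If $e_{10}$ is not ample, apply Proposition 2 to the line through $10,11$, and then to the line through $10,21$. The second step has $\mu=11$, so it fixes $e_{11}$. If $e_{10}$ is ample, use the line $01\prec11\prec21$. When $e_{01}\ne0$, we can make $e_{11}$ ample. When $e_{01}=0$, either $e_{11}$ is ample or we can make $e_{21}$ ample.

*Let $e\in\mathfrak g/\mathfrak p^-$.* The weights preceding $21$ are $31,32,22,42$. If one of their components is non-zero, the first such component controls two short weights. If all four vanish and $e_{21}$ is not ample, then $e_{21}$ controls $11$ and $10$. In both situations apply Proposition 2 to the whole plane. Finally, suppose that all four vanish, $e_{21}$ is ample and $e_{11}$ is not. Use the line through $11,10$ to make $e_{10}$ ample. This fixes $e_{21}$, because $e_{22}=0$.

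### Case 3: $2A_3$

Take the row $A_3$ for $\mathfrak l'$. For $\mathfrak l''$ take the same row, with $V,b$ in place of $U,a$ and with the first two modules interchanged. The non-reduced weights are $\pm a$ and $\pm b$. They are standard:
$$\mathfrak g_a=U\otimes\Lambda^2V,\qquad\mathfrak g_b=V\otimes\Lambda^2U .$$
Dualizing or interchanging $U$ and $V$, we may assume that $a,b>0$ and $a\prec b$. It suffices to make one of $e_a,e_b$ ample. The weights on the line through $a$ and $b$ are $2a-b\prec a\prec b\prec2b-a$, and $\mathfrak g_{b-a}=U\otimes V^*$. So by Proposition 2 the following two statements are enough.

*A non-zero $x\in\mathfrak g_{2a-b}=V^*$ controls $a$.* Identifying $\Lambda^2V$ with $\Lambda^2V^*$, we get $S=U\otimes(x\wedge V^*)$. Apply Proposition 1(A).

*A non-ample $x\in\mathfrak g_a$ controls $b$.* The image of $x$ contains a non-isotropic vector $\omega$, and its radical contains a vector $\omega_0\ne0$. Since $\omega_0\wedge\omega_0=\omega_0\wedge\omega=0$ and $\omega\wedge\omega\ne0$, in some basis of $V$ we have
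$$\omega=v_1\wedge v_2+v_3\wedge v_4,\qquad\omega_0=v_1\wedge v_3. \tag{3}$$
The condition of Proposition 1(C) for $S=[\mathfrak g_{b-a},x]$ is open and $\mathrm{GL}(U)$-invariant in $x$. So it may be checked at any point of $\overline{\mathrm{GL}(U)x}=U\otimes\operatorname{Im}x$. For a basis $u_1,\dots,u_4$ of $U$, with $u_{ij}=u_i\wedge u_j$, we have
$$[u_3\otimes v_1^*+u_4\otimes v_3^*,\ u_1\otimes\omega+u_2\otimes\omega_0]=v_2\otimes u_{31}+v_3\otimes u_{32}+v_4\otimes u_{41}-v_1\otimes u_{42}.$$
This map $V^*\to\Lambda^2U$ is injective with non-degenerate image.

### Case 4: $A_3+2A_1$

Take the rows $A_3$ and $2A_1$. The non-reduced weights are $\pm a,\pm b,\pm c$. They are standard:
$$\mathfrak g_a=U\otimes(V\otimes V'),\qquad\mathfrak g_b=V\otimes\Lambda^2U,\qquad\mathfrak g_c=V'\otimes\Lambda^2U .$$
We may assume that $a,b,c>0$ and $b\prec c$. If $e_a$ is ample, Lemma 2 makes $e_b$ and $e_c$ good independently, by means of $\mathrm{SL}(V)$ and $\mathrm{SL}(V')$. So it suffices to make ample either $e_a$, or both $e_b$ and $e_c$.

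The weights in the affine plane through $a,b,c$ are $a$, $b+c-a$, and the vertices
$$b,\quad c,\quad 2a-b,\quad 2a-c,\quad a+b-c,\quad a-b+c$$
of a hexagon centred at $a$. We have $\mathfrak g_{b-a}=U\otimes V'$ and $\mathfrak g_{a-b}=U^*\otimes V'$. The following statements also hold with $b$ and $c$ interchanged.

1. *A non-zero $x\in\mathfrak g_{a+b-c}=U$ controls $a$.* Here $S=x\otimes(V\otimes V')$. Apply Proposition 1(B).

2. *A non-zero $x\in\mathfrak g_{2a-b}=V$ controls $a$.* Here $S=U\otimes(x\otimes V')$. Apply Proposition 1(A).

3. *A non-ample $x\in\mathfrak g_b$ controls $a$.* Write $x=v\otimes\omega+v_0\otimes\omega_0$, where $v,v_0$ is a basis of $V$ and $\omega,\omega_0$ have the form (3) in a basis $u_1,\dots,u_4$ of $U$. For $v'\in V'$, the brackets of $x$ with $u_2^*\otimes v'$ and $u_3^*\otimes v'$ take the values $v\otimes v'$ and $v_0\otimes v'$ at $u_1^*$. Apply Proposition 1(B).

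4. *A non-ample $x\in\mathfrak g_a$ controls $b$.* The radical of $\operatorname{Im}x$ contains a non-zero vector $v_1\otimes v_1'$. Completing $v_1$ and $v_1'$ to bases, we get
$$x=u_0\otimes v_1\otimes v_1'+u_1\otimes v_1\otimes v_2'+u_2\otimes v_2\otimes v_1' .$$
Here $u_1,u_2\ne0$, since the image is not isotropic. Then
$$S=\{v_1\otimes(z\wedge u_0+z'\wedge u_1)+v_2\otimes(z\wedge u_2):\ z,z'\in U\}.$$
Apply Proposition 1(D) with $I_j=U\wedge u_j$.

Suppose that $e_\rho$ controls $a$ for some vertex $\rho\prec a$ of the hexagon. Since $\rho$ is the first weight on the line through $\rho$ and $a$, we can make $e_a$ ample.

So we may assume that there is no such vertex and that $e_a$ is not ample. By statements 1–3, a vertex preceding $a$ has an ample component if it is $b$ or $c$, and a zero component otherwise. By statement 4, $e_a$ controls $b$ and $c$. There are three possible orders.

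* If $b\prec c\prec a$, both $e_b$ and $e_c$ are already ample.
* If $b\prec a\prec c$, use the line through $a,c$ to make $e_c$ ample. This fixes $e_b$, because $b-(c-a)$ is a vertex preceding $a$.
* If $a\prec b\prec c$, then $e_a$ is the first non-zero component in the plane. Proposition 2 makes both $e_b$ and $e_c$ ample.

Theorem 1 is proved. ∎

## §4. Table

Number the diagram of $E_8$ as a chain $1,\dots,7$ with $8$ attached to $5$, and that of $E_7$ as a chain $1,\dots,6$ with $7$ attached to $4$. The highest roots have coefficients $(2,3,4,5,6,4,2,3)$ and $(1,2,3,4,3,2,2)$. A parabolic subgroup is recorded by its vertices outside $J$; thus $25$ stands for $\{2,5\}$. The pairs excluded from Theorem 1 are the following.

| $G$ | Type of $L$ | Vertices outside $J$ | Numbers in [Te2] |
|---|---|---|---|
| $E_7$ | maximal, $m=4$ | 4 | 40 |
| $E_8$ | maximal, $m\ge4$ | 3, 4, 5, 6 | 54, 55, 58, 59 |
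| $E_8$ | $2A_2+2A_1$ | 25, 35 | 38, 39 |
| $E_8$ | $A_3+A_2+A_1$ | 36, 46, 15, 45 | 41, 42, 43, 44 |
| $E_8$ | $D_5+A_1$ | 13, 23, 27 | 45, 46, 52 |
| $E_8$ | $A_5+A_1$ | 16, 68, 28 | 47, 48, 53 |
| $E_8$ | $D_6$ | 17 | 49 |
| $E_8$ | $A_4+2A_1$ | 24, 26, 56, 57 | 50, 51, 56, 57 |

There are eleven other pairs of vertices in $E_8$. Three of them give types in (1): $D_4+A_2$ (37) and $2A_3$ (47, 48). The other eight fall under the Parity Lemma: $E_6$ (12), $A_6$ (18, 67, 78) and $A_4+A_2$ (14, 34, 38, 58).
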